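# The conformal Lie equations for rough metrics of any signature, and the Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate the conformal Lie equations, in dimension $n\ge4$ and any signature, for $W^{1,2}$ metrics of Dini mean oscillation. The Weyl tensor of such a metric is in $L^p$, $1<p<\infty$, exactly when the metric is locally conformal to a $W^{2,p}$ metric in a $C^1$ chart. It vanishes exactly when the metric is locally conformally flat. We deduce exact sequences for the Poincaré system, the conformal system and the system describing their difference. We then show that no weaker modulus of continuity suffices. In signature $(2,2)$, every non-Dini modulus allows a Weyl-flat metric with nontrivial conformal monodromy around arbitrarily small loops.

## 1. Introduction

In this paper we study the conformal Lie equations, and their comparison with the isometric ("Poincaré") ones, for metrics having only one square integrable derivative.

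Our starting point is Rubin's paper [18]. On a background of constant curvature he isolates the equations of the conformal factor, which he calls the "c" system. Working with Taylor series, he shows that it is an integrable Pfaff system with $n+1$ generators. He then joins it to the Poincaré and conformal systems in a diagram of exact sequences. For smooth metrics such sequences are well understood in the flat case [3, 7], and they have been constructed on generic curved backgrounds [12]. We ask how much regularity their exactness needs.

Let $g$ be a $W^{1,2}_{\rm loc}$ metric of any signature, in dimension $n\ge4$, with Dini mean oscillation. Hölder or Dini continuity is enough for the last condition. We prove the following.

- The Weyl tensor alone determines whether the conformal structure is of class $W^{2,p}$ in a suitable chart (Theorem 1).
- If the Weyl tensor vanishes, then $g$ is locally conformally flat and the "c" system has exactly an $(n+1)$-parameter family of solutions (Theorem 2).
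- The Poincaré, conformal and "c" sequences are exact in this class (Theorem 3).
- For every non-Dini modulus of continuity, and in every signature, $C^1$ conformal charts can fail to exist (Theorem 4). In signature $(2,2)$ the failure is topological (Theorem 5).

Section 2 reviews earlier work. Section 3 gives the equations a meaning at this regularity. Section 4, the core of the paper, solves them. Section 5 contains the sequences and Section 6 the counterexamples.

## 2. Goals and problems: the curvature of rough metrics

The integrability condition of the conformal Lie equations is given by the Weyl–Schouten theorem: a smooth metric of any signature in dimension $n\ge4$ is locally conformally flat if and only if its Weyl tensor vanishes [6, §28]. The classical proof uses three derivatives of the metric. The curvature itself is defined, as a distribution, for bounded nondegenerate $W^{1,2}$ metrics [8]. Iwaniec and Martin [10, §2.7] asked for a version of the theorem at low regularity.

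For Riemannian metrics, Liimatainen and Salo [15] proved it in the class $C^s$, $s>1$, together with a regularity theorem in terms of the Weyl tensor. The closest result to ours is that of Julin, Liimatainen and Salo [11, Theorem 1.3], for Riemannian metrics in $W^{1,n}\cap C^s$, $s>0$. Both papers use $n$-harmonic coordinates, in the spirit of DeTurck and Kazdan [4], and so depend on positive definiteness. The papers [1] treat the Cotton and Bach tensors of Riemannian $W^{2,q}$ metrics.

In indefinite signature, the low regularity results known to us require control of the whole Riemann tensor. Kunzinger, Ohanyan and Vardabasso [13, Theorem 3.21] characterize flat $C^1$ metrics. Reintjes and Temple [17] gain one derivative for connections in $L^{2p}$ with curvature in $L^p$, $p>n/2$.

Compared with [11], we remove the restriction on the signature, lower the Sobolev exponent from $n$ to $2$, and replace Hölder continuity by a sharp condition.

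Two ideas are borrowed. As in [17], ellipticity comes from an auxiliary Euclidean metric. As in the theory of elliptic systems with quadratic growth [14], the quadratic term is absorbed by a small bounded test function. The difficulty here is that the system is overdetermined, so the test function is a singular integral of the metric. The Dini condition keeps it bounded.

## 3. The conformal finite Lie equations

Let $\mathcal M$ be a smooth manifold of dimension $n\ge4$, and let $\eta$ be a constant diagonal matrix with entries $\pm1$. Norms, balls, the Laplacian $\Delta$ and the divergence $(\operatorname{div}h)_a=\sum_b\partial_bh_{ab}$ are always Euclidean. The mean of $u$ on a ball $B$ is $\langle u\rangle_B$. For $u$ on $\mathbb R^n$ put
$$
\omega_u(t)=\sup_{B\text{ of radius }t}\big\langle|u-\langle u\rangle_B|^2\big\rangle_B^{1/2},\qquad [u]=\int_0^\infty\omega_u(t)\,\frac{dt}t ,
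$$
and $\mathcal D=\{u\in L^2(\mathbb R^n):[u]<\infty\}$. By a *singular integral* we mean a Fourier multiplier that is smooth off the origin and homogeneous of degree zero. The next facts go back to Spanne [20] and Peetre [16]; see [5] for their use in elliptic theory.

**Lemma 1.**

(a) Every $u\in\mathcal D$ is continuous, and $\|u\|_\infty\le C[u]$.

(b) For bounded $u,v$ one has $[uv]\le C([u]\|v\|_\infty+\|u\|_\infty[v])$. Also $[F(u)]\le \operatorname{Lip}(F)[u]$.

(c) The seminorm is invariant under translations and dilations. It changes by a bounded factor under a bi-Lipschitz map of $\mathbb R^n$.

(d) If $T$ is a singular integral and $u\in\mathcal D$, then $[Tu]\le C_T[u]$.

(e) If $u\in\mathcal D$ and $\chi\in C_c^\infty(B_1)$, then $[\chi\cdot(u(r\,\cdot)-u(0))]\to0$ as $r\to0$.

*Proof.* The means on concentric balls of radii $s$ and $t\in[s/2,s]$ differ by at most $C\int_s^{2s}\omega_u(\tau)\,d\tau/\tau$. So the means converge uniformly as the radius tends to $0$. They tend to $0$ as it tends to $\infty$. This gives (a).

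Parts (b) and (c) follow by writing the squared oscillation on $B$ as half the mean of $|u(x)-u(x')|^2$ on $B\times B$.

For (d), take a ball $B$ of radius $t$. Split $u-\langle u\rangle_{2B}$ into its parts on $2B$ and on the annuli $2^{j+1}B\setminus2^jB$. Use $L^2$ boundedness for the first part and the gradient bound on the kernel for the others. This gives $\omega_{Tu}(t)\le C\sum_{j\ge1}2^{-j}\omega_u(2^jt)$, which we integrate against $dt/t$.

For (e), let $M_r=\sup_{B_{3r}}|u-u(0)|$. The oscillation to be estimated is at most $C\omega_u(rt)+CM_rt$ for $t\le1$, and at most $CM_rt^{-n/2}$ for $t\ge1$. ∎

**Definition 1.** We denote:

1. by $\mathcal B$ the sheaf of continuous $W^{1,2}_{\rm loc}$ functions;
2. by $\mathcal A\subset\mathcal B$ the sheaf of those $u$ for which, in a chart, $\chi u\in\mathcal D$ for every test function $\chi$.

An $\mathcal A$-*metric* is an everywhere nondegenerate symmetric tensor with components in $\mathcal A$. An $\mathcal A$-*map* is a $C^1$ local diffeomorphism whose derivative has entries in $\mathcal A$. We define $\mathcal B$-metrics and $\mathcal B$-maps in the same way.

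By Lemma 1 and the chain rule, both classes are stable under products, smooth functions, and composition and inversion of maps. The class $\mathcal A$ contains all Dini continuous $W^{1,2}_{\rm loc}$ functions.

The Riemann tensor $R$, the Schouten tensor $P$ and the Weyl tensor $W$ (of type $(1,3)$) all have components of the form
$$
\partial\big(A(g)\,\partial g\big)+Q(g)(\partial g,\partial g),\tag{1}
$$
with $A$ and $Q$ smooth. For a $\mathcal B$-metric, (1) acts on compactly supported test tensors of class $\mathcal B$ after one integration by parts. In particular it can be multiplied by functions in $\mathcal B$.

**Lemma 2.** Let $g$ be a $\mathcal B$-metric, $f$ a $\mathcal B$-map and $\alpha\in\mathcal B$.

(a) The tensors $R,P,W$ commute with $f^*$. Moreover $W(e^{2\alpha}g)=W(g)$ and
$$P(e^{2\alpha}g)=P(g)-\nabla d\alpha+d\alpha\otimes d\alpha-\tfrac12g^{-1}(d\alpha,d\alpha)\,g .$$

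(b) Let $\Sigma$ be closed. Suppose there are $\zeta_l\in\mathcal B$, with values in $[0,1]$ and vanishing near $\Sigma$, such that $\zeta_l\to1$ almost everywhere and $\nabla\zeta_l\to0$ in $L^2_{\rm loc}$. If $W(g)=0$ off $\Sigma$, then $W(g)=0$.

*Proof.* The pairing of (1) with a test tensor is continuous when both the metric and the test tensor converge uniformly and in $W^{1,2}$. Mollify $g$, $\alpha$ and $f$. On a small ball the mollified maps are uniformly bi-Lipschitz and converge in $C^1\cap W^{2,2}$. So all compositions and pull-backs converge in the sense just stated, and the smooth identities pass to the limit. For (b), test with $\zeta_l\Psi$ and use dominated convergence. ∎

The conformal Lie equations between two metrics are $f^*g'=e^{2\alpha}g$. When $g'$ has constant curvature $k_0$, Lemma 2 shows that $\alpha$ satisfies $P(e^{2\alpha}g)=\frac{k_0}2e^{2\alpha}g$, that is,
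$$
\mathcal C_g(\alpha):=\nabla d\alpha-P(g)-d\alpha\otimes d\alpha+\tfrac12\big(g^{-1}(d\alpha,d\alpha)+k_0e^{2\alpha}\big)g=0.\tag{2}
$$
We call (2) the *"c" system*. For $P(g)=\frac{k_0}2g$ it is the system of [18].

## 4. The functional dependence

### 4.1. The "c" system

We first treat the flat background, to which the general case will be reduced.

**Lemma 3.** (a) Let $g=\eta$ on a connected open set. A function $\alpha\in\mathcal B$ solves (2) if and only if
$$
e^{-\alpha}=\tau_0+\tau_ay^a+\tau_\infty\,\eta(y,y),\qquad4\tau_0\tau_\infty-\eta^{ab}\tau_a\tau_b=k_0,\tag{3}
$$
with constant coefficients.

(b) Every conformal $\mathcal B$-map between open subsets of $(\mathbb R^n,\eta)$ is smooth.

*Proof.* For $u=e^{-\alpha}$, the system reads $\partial_a\partial_bu=\lambda\eta_{ab}$ with $\lambda=(\eta^{-1}(du,du)+k_0)/2u$. Then $\eta_{ab}\partial_c\lambda=\eta_{cb}\partial_a\lambda$ as distributions, so $\lambda$ is constant. Integration and substitution give (3).

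If $\varphi^*\eta=e^{2\alpha}\eta$, then $\alpha$ solves (2) with $k_0=0$ and is therefore smooth. Differentiating the identity gives $\partial_i\partial_j\varphi=\Gamma^l_{ij}\partial_l\varphi$ almost everywhere, where $\Gamma$ are the Christoffel symbols of $e^{2\alpha}\eta$. Hence $\varphi$ is $C^2$, and then smooth. ∎

By Liouville's theorem, valid in every signature [9], the maps in (b) are locally restrictions of Möbius transformations. These are birational.

### 4.2. The "full" system: a gauge

Write $h^\circ=h-\frac1n(\operatorname{tr}_\eta h)\eta$ and $(Kv)_{ab}=(\partial_av_b+\partial_bv_a)^\circ$, with $v_a=\eta_{ac}v^c$. Up to sign, the symbol of $\operatorname{div}K$ is a matrix $M(\xi)$ satisfying
$$
M(\xi)v\cdot v=|\xi|^2|v|^2+(\xi\cdot v)^2-\tfrac2n\big(\eta^{ab}\xi_av_b\big)^2\ge\big(1-\tfrac2n\big)|\xi|^2|v|^2.\tag{4}
$$
So $\operatorname{div}K$ is elliptic whatever the signature. There is therefore a singular integral $S$ that sends a matrix field $F$ to the gradient $Dv$ of a solution of $\operatorname{div}Kv=\operatorname{div}F$.

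**Lemma 4.** Let $g$ be an $\mathcal A$-metric of the signature of $\eta$, let $x_0\in\mathcal M$ and let $\varepsilon>0$. There are an $\mathcal A$-chart $y$ near $x_0$, a function $\alpha\in\mathcal A$, and a symmetric tensor $h\in\mathcal D\cap W^{1,2}(\mathbb R^n)$ such that $e^{2\alpha}g=y^*(\eta+h)$ near $x_0$ and
$$
\operatorname{tr}_\eta h=0,\qquad\operatorname{div}h=0,\qquad[h]\le\varepsilon.\tag{5}
$$

*Proof.* Take $x_0=0$ and $g(0)=\eta$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put $G(x)=\chi(x)(g(rx)-\eta)$. On $B_{1/2}$, the metric $\eta+G$ is $g$ up to a dilation and a constant factor. Given $\delta>0$, Lemma 1(e) lets us choose $r$ with $[G]\le\delta$. Then choose $\kappa>0$ with $\kappa\|G\|_{W^{1,2}}\le\delta$.

Give $\mathcal X=\mathcal D\cap W^{1,2}$ the complete norm $\|u\|=[u]+\kappa\|u\|_{W^{1,2}}$. By Lemma 1,
$$\|uv\|\le C\|u\|\|v\|,\qquad\|Su\|\le C\|u\|,$$
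with $C$ independent of $\kappa$.

For small matrices $G$ and $U$ define
$$
\gamma=(I+U)^{-T}(\eta+G)(I+U)^{-1},\qquad H=\frac{n\gamma}{\operatorname{tr}_\eta\gamma}-\eta,
$$
$$
Z_a^i=\det(I+U)\sum_bH_{ab}\big((I+U)^{-1}\big)^i_b .
$$
These are analytic functions of $(G,U)$ near $0$, and
$$Z=G^\circ-(\eta U+U^T\eta)^\circ+N(G,U),$$
where the power series $N$ starts with quadratic terms. For small $\delta$, the map $U\mapsto S(G^\circ+N(G,U))$ is thus a contraction of a ball of radius $C\delta$ in $\mathcal X$.

Its fixed point is continuous and curl-free, so $U=Dv$ with $v\in C^1$. It satisfies $\partial_iZ^i_a=0$. Since $\|U\|_\infty\le C\delta$, the map $y=x+v(x)$ is a bi-Lipschitz $C^1$ diffeomorphism of $\mathbb R^n$.

Put $h=H\circ y^{-1}$ and $e^{2\alpha}=n/\operatorname{tr}_\eta\gamma$. Then $e^{2\alpha}(\eta+G)=y^*(\eta+h)$, the tensor $h$ is trace-free, and $[h]\le C\delta$. For a test function $\varphi$, a change of variables gives
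$$\int\sum_bh_{ab}\,\partial_b\varphi\,dy=\int Z^i_a\,\partial_i(\varphi\circ y)\,dx=0 .$$
So $\operatorname{div}h=0$. ∎

Let $L$ be the linearization of $W$ at $\eta$. On trace-free symmetric tensors, consider the second order operator with constant coefficients $\mathcal Lh=(Lh,\nabla\operatorname{div}h)$.

**Lemma 5.** The symbol of $\mathcal L$ is injective at every real $\xi\ne0$, null or not. Hence there is a singular integral $T$ with $T\mathcal L=\Delta$.

*Proof.* Suppose the symbol annihilates $h$. The symbol of the linearized Riemann tensor is a nonzero multiple of the Kulkarni–Nomizu product $(\xi\otimes\xi)\wedge h$. Its Weyl part vanishes, so $(\xi\otimes\xi)\wedge h=\Pi\wedge\eta$ for some symmetric $\Pi$.

Take the exterior product with $\xi$ in the first pair of indices. The left side gives zero. With $C_{abd}=\xi_a\Pi_{bd}-\xi_b\Pi_{ad}$, we get
$$\sum_{\text{cyclic }a,b,c}(C_{abd}\eta_{ce}-C_{abe}\eta_{cd})=0 .$$
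Contracting with $\eta^{ce}$ gives $(n-3)C_{abd}+t_a\eta_{bd}-t_b\eta_{ad}=0$, where $t_a=\eta^{ce}C_{ace}$. A second contraction gives $(2n-4)t_a=0$. As $n\ge4$, we conclude that $C_{abd}=0$, so $\Pi=\mu\,\xi\otimes\xi$ for a scalar $\mu$.

Now $(\xi\otimes\xi)\wedge(h-\mu\eta)=0$, so $h-\mu\eta$ vanishes on $\ker\xi\times\ker\xi$. Being trace-free, $h$ equals $(\xi\otimes v+v\otimes\xi)^\circ$ for some $v$. The divergence condition says $M(\xi)v=0$, so $v=0$ by (4).

If $-\sigma(\xi)$ is the Fourier symbol of $\mathcal L$, take for $T$ the multiplier $|\xi|^2(\sigma^T\sigma)^{-1}\sigma^T$. ∎

### 4.3. The "full" system: regularity

Fix $1<p<\infty$. Let $h$ satisfy (5), and suppose that $W=W(\eta+h)$ is in $L^p_{\rm loc}(\Omega)$ for an open set $\Omega$. By (1) and (5),
$$
\mathcal Lh=\partial(b\,\partial h)+F\quad\text{in }\Omega,\qquad\|b\|_\infty\le C\varepsilon,\qquad|F|\le|W|+C|\nabla h|^2,\tag{6}
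$$
where $b$ is a smooth function of $h$. A priori $F$ is only locally integrable. The next lemma is the main estimate.

**Lemma 6.** For every ball with $4B\Subset\Omega$, one can write $\nabla h=\nabla z+\nabla v$ on $2B$ with
$$
\sup_{2B}|\nabla v|^2\le C\langle|\nabla h|^2\rangle_{4B},\qquad\langle|\nabla z|^2\rangle_{2B}\le C\varepsilon\,\big\langle|\nabla h|^2+|W|\big\rangle_{4B}.
$$

*Proof.* The hypotheses and conclusions are invariant under rescaling, so let $B=B_1$. Take $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Put $w=h-\langle h\rangle_{B_4}$ and $u=\chi w$. Lemma 1 gives $\|w\|_\infty+[u]\le C\varepsilon$.

The commutator has the form
$$E=\mathcal Lu-\chi\mathcal Lh=\partial(c_1w)+c_2w,$$
with fixed smooth coefficients $c_1,c_2$ supported in $B_4\setminus B_3$. Define $v=\Delta^{-1}TE$ and $z=u-v$. Then $\nabla h=\nabla z+\nabla v$ on $B_2$.

The kernel of $\Delta^{-1}T$ is smooth off the origin and homogeneous of degree $2-n$. So on $B_2$, by Poincaré's inequality,
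$$|\nabla v|\le C\|w\|_{L^1(B_4)}\le C\|\nabla h\|_{L^2(B_4)} .$$
This is the first estimate. Moreover $\nabla z\in L^2$, $z\in L^{2n/(n-2)}$ and $\Delta z=T(\chi\mathcal Lh)$.

Our test tensor is
$$\Psi=T^*z=T^*u-T^*\Delta^{-1}TE .$$
The first term is continuous and bounded by $C\varepsilon$, by Lemma 1(a) and (d). The same holds for the second term. Indeed, the kernel of $T^*\Delta^{-1}T$ and its gradient are locally integrable, while $c_1w$ and $c_2w$ are supported in $B_4$ and bounded by $C\varepsilon$. Using also Sobolev's inequality, we obtain
$$\|\Psi\|_\infty\le C\varepsilon,\qquad\|\nabla(\chi\Psi)\|_2\le C\|\nabla z\|_2 .$$

Thus $\chi\Psi$ is an admissible test tensor in (6). By Plancherel's theorem,
$$
\|\nabla z\|_2^2=-\langle\mathcal Lh,\chi\Psi\rangle\le C\varepsilon\|\nabla h\|_{L^2(B_4)}\|\nabla z\|_2+C\varepsilon\int_{B_4}\big(|\nabla h|^2+|W|\big).
$$
Young's inequality gives the second estimate. ∎

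We use the following special case of a theorem of Shen [19, Theorem 3.2.3], which develops a method of Caffarelli and Peral [2].

> Given $p>1$ and $N>0$, there is $\theta=\theta(n,p,N)>0$ with the following property. Let $\Phi\in L^2_{\rm loc}(\Omega)$ and $\phi\in L^{2p}_{\rm loc}(\Omega)$. Suppose that, whenever $4B\Subset\Omega$, one has $|\Phi|\le\Phi_B+R_B$ on $2B$, with $\sup_{2B}R_B^2\le N\langle\Phi^2\rangle_{4B}$ and $\langle\Phi_B^2\rangle_{2B}\le\theta\langle\Phi^2\rangle_{4B}+N\langle\phi^2\rangle_{4B}$. Then $\Phi\in L^{2p}_{\rm loc}(\Omega)$.

Take $\Phi=|\nabla h|$ and $\phi=|W|^{1/2}$. If $\varepsilon$ is small in terms of $n$ and $p$, Lemma 6 gives
$$\nabla h\in L^{2p}_{\rm loc}(\Omega),\qquad F\in L^p_{\rm loc}(\Omega).\tag{7}$$

**Lemma 7.** If $\varepsilon$ is small in terms of $n$ and $p$, then $h\in W^{2,p}_{\rm loc}(\Omega)$. If moreover $W=0$ and $p>n$, then $h$ is smooth in $\Omega$.

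*Proof.* We first prove a linear statement. Suppose $v$ is trace-free and $\mathcal Lv=\partial(b\,\partial v)+F_1$, where
$$F_1\in L^p_{\rm loc},\qquad\nabla v\in L^s_{\rm loc},\qquad\nabla b\in L^{s'}_{\rm loc},\qquad\tfrac1s+\tfrac1{s'}=\tfrac1p .$$
We claim that $v\in W^{2,p}_{\rm loc}$.

Multiplying $v$ by a cut-off only changes $F_1$ by an $L^p$ function. So assume that $v$ and $F_1$ have compact support. For a difference quotient $D_\tau$ in a direction $e$,
$$
\mathcal LD_\tau v=\partial\big(b(\cdot+\tau e)\,\partial D_\tau v+(D_\tau b)\,\partial v\big)+\partial_e\int_0^1F_1(\cdot+\sigma\tau e)\,d\sigma .
$$
The operator $\nabla\Delta^{-1}T\partial$ is bounded on $L^p$. Hence
$$\|\nabla D_\tau v\|_p\le C_p\big(\varepsilon\|\nabla D_\tau v\|_p+\|\nabla b\|_{s'}\|\nabla v\|_s+\|F_1\|_p\big),$$
where the norm of $\nabla b$ is taken near the support of $v$. Absorbing the first term proves the claim.

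By (7), the claim applies to $v=h$ with $s=s'=2p$. This proves the first assertion.

Now let $W=0$ and $p>n$, and suppose $h\in W^{\ell,p}_{\rm loc}$ with $\ell\ge2$. Differentiate (6) $\ell-1$ times. A derivative $v$ of $h$ of order $\ell-1$ satisfies the equation above. Here $F_1$ is a sum of smooth functions of $h$ times products of derivatives of $h$, each of order at most $\ell$ and of total order $\ell+1$. At most one factor has order $\ell$, and the others are locally bounded. So the claim applies with $s=p$ and $s'=\infty$, and $h\in W^{\ell+1,p}_{\rm loc}$. ∎

These lemmas give our two main theorems.

**Theorem 1.** *Let $g$ be an $\mathcal A$-metric of any signature in dimension $n\ge4$, and let $1<p<\infty$. Then $W(g)\in L^p_{\rm loc}$ if and only if near every point there are an $\mathcal A$-chart and a function $\alpha\in\mathcal A$ such that the components of $e^{2\alpha}g$ in that chart are in $W^{2,p}_{\rm loc}$.*

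*Proof.* Suppose $W(g)\in L^p_{\rm loc}$, and apply Lemma 4 with $\varepsilon$ as required by Lemma 7. By Lemma 2, $W(\eta+h)\in L^p$ near $y(x_0)$. Lemma 7 then applies.

Conversely, a bounded $W^{2,p}$ metric has first derivatives in $L^{2p}_{\rm loc}$, by the Gagliardo–Nirenberg inequality. So its Weyl tensor is in $L^p_{\rm loc}$, and Lemma 2 concludes. ∎

**Theorem 2.** *Let $g$ be an $\mathcal A$-metric of the signature of $\eta$, in dimension $n\ge4$. Then $W(g)=0$ if and only if near every point $x_0$ there are an $\mathcal A$-map $f$, with $f(x_0)=0$, and $\beta\in\mathcal A$ such that*
$$f^*\eta=e^{2\beta}g .$$
*In that case, for every $k_0$, the germs at $x_0$ of solutions $\alpha\in\mathcal B$ of the "c" system are exactly*
$$
\alpha=\beta-\log\big(\tau_0+\tau_af^a+\tau_\infty\,\eta(f,f)\big),\qquad\tau_\infty=\frac{k_0+\eta^{ab}\tau_a\tau_b}{4\tau_0},
$$
*with $n+1$ free parameters $\tau_0>0$ and $\tau_1,\dots,\tau_n\in\mathbb R$.*

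*Proof.* If $W(g)=0$, apply Lemmas 4 and 7 with $p=2n$. The metric $\eta+h$ is smooth and Weyl-flat near $y(x_0)$. The classical Weyl–Schouten theorem gives a smooth conformal chart for it, which we compose with $y$. The converse is Lemma 2. Finally, by Lemma 2, $\alpha$ solves (2) if and only if $(\alpha-\beta)\circ f^{-1}$ solves the flat system. So Lemma 3(a) gives the formula. ∎

**Remark 1.** Extra regularity is preserved. Suppose $g\in C^s\cap W^{1,q}$ with $0<s<1$ and $2\le q<\infty$. In Lemma 4, add to the norm of $\mathcal X$ the Hölder seminorm and the $W^{1,q}$ norm, both multiplied by $\kappa$, and decrease $\kappa$. The bounds for products and for $S$ persist. So $Df$ and $\beta$ lie in $C^s\cap W^{1,q}$. With $q=n$ and $\eta=I$, this recovers the flatness theorem of [11].

## 5. The differential sequences

The jet variables of [18] have no pointwise values at our regularity. We therefore write the sequences in tensor form. Let $(\mathcal M_0,g_0)$ be a space form of curvature $k_0$ and of the signature of $\eta$.

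**Definition 2.** We denote:

1. by $\Gamma$ and $\widehat\Gamma$ the pseudogroups of smooth local isometries and smooth local conformal maps of $\mathcal M_0$;
2. by $\mathrm{Diff}$ the sheaf of $\mathcal A$-maps from $\mathcal M$ to $\mathcal M_0$;
3. by $\mathrm{Met}$ the sheaf of $\mathcal A$-metrics of that signature, and by $[\mathrm{Met}]$ the sheaf of their conformal classes;
4. by $\mathrm{Conf}(g)\subset\mathrm{Diff}$ the sheaf of solutions of $f^*g_0=e^{2\alpha}g$, for a given metric $g$;
5. by $\mathscr D'$ the relevant sheaf of distributional tensors, and by $R_0(g)$ the tensor of constant sectional curvature $k_0$ built from $g$.

A sequence $\mathcal G\curvearrowright\mathcal E\to\mathcal F\to\mathscr D'$ is *exact* if, on germs, two conditions hold. The nonempty fibres of the first arrow are the orbits of $\mathcal G$, and its image is the zero set of the second arrow.

**Theorem 3.** *In dimension $n\ge4$ and any signature, the Poincaré and conformal sequences*
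$$
\Gamma\curvearrowright\mathrm{Diff}\xrightarrow{\ f\mapsto f^*g_0\ }\mathrm{Met}\xrightarrow{\ R-R_0\ }\mathscr D',
$$
$$
\widehat\Gamma\curvearrowright\mathrm{Diff}\xrightarrow{\ f\mapsto[f^*g_0]\ }[\mathrm{Met}]\xrightarrow{\ W\ }\mathscr D'
$$
*are exact. For every $\mathcal A$-metric $g$ with $W(g)=0$, so is the "c" sequence*
$$
\Gamma\curvearrowright\mathrm{Conf}(g)\xrightarrow{\ f\mapsto\alpha\ }\mathcal A\xrightarrow{\ \mathcal C_g\ }\mathscr D' .
$$

*Proof.* Two germs in the same fibre differ by an isometric or conformal $\mathcal A$-map of $\mathcal M_0$. This map is smooth, by Lemma 3(b) applied in flat conformal charts. By Lemma 2, each image lies in the corresponding zero set. It remains to prove the reverse inclusions.

For the conformal sequence this is Theorem 2.

If $R(g)=R_0(g)$, then $W(g)=0$ and $P(g)=\frac{k_0}2g$. So $\alpha=0$ solves (2). By Theorem 2, $g=f^*(u^{-2}\eta)$ with $u$ a polynomial as in (3). The smooth metric $u^{-2}\eta$ has constant curvature $k_0$, and is thus locally isometric to $g_0$.

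If $W(g)=0$ and $\mathcal C_g(\alpha)=0$, then $e^{2\alpha}g$ satisfies $R=R_0$. The Poincaré sequence provides $f$ with $f^*g_0=e^{2\alpha}g$. ∎

**Remark 2.** For $g=g_0$, the last sequence identifies conformal germs modulo isometries with solutions of the "c" system. This is the relation expressed by the diagram of [18].

## 6. Metrics below the Dini threshold

Let $m:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $m(0)=0$ and
$$\int_0^1m(t)\,\frac{dt}t=\infty .$$
Our examples equal $\eta$ on a closed set $\Sigma$ and are $C^1$ elsewhere. With $d=\operatorname{dist}(\cdot,\Sigma)$, they satisfy
$$|g-\eta|\le Cm(d),\qquad|\nabla g|\le Cm(d)/d.\tag{8}$$
These bounds imply $|g(x)-g(x')|\le C'm(|x-x'|)$. Use the first bound when $|x-x'|\ge d(x)/2$. Otherwise use the second, together with the monotonicity of $m(t)/t$.

### 6.1. An unbounded conformal factor

Put $\epsilon(r)=r^{-1}\int_0^rm$. Then $m/2\le\epsilon\le m$ and $r|\epsilon'|\le m$. Choose $r_0$ with $m(r_0)\le1/2$. For $0<|x|<r_0$ define
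$$
\lambda(r)=\exp\int_r^{r_0}\epsilon(t)\frac{dt}t,\qquad f(x)=\lambda(|x|)\,x,\qquad g=\lambda^{-2}f^*\eta .
$$
The map $f$ is a $C^2$ diffeomorphism of the punctured ball and tends to $0$ at $0$. Its derivative is $Df=\lambda\,(I-\epsilon\,xx^T/|x|^2)$. So (8) holds with $\Sigma=\{0\}$, and $g$ is a $\mathcal B$-metric. A point has zero capacity, so Lemma 2 gives $W(g)=0$.

Suppose $\alpha\in\mathcal B$ solved (2) near $0$. By Lemma 3(a), $(\lambda e^{-\alpha})\circ f^{-1}$ would be a polynomial on a punctured ball. This is impossible, since $\lambda\to\infty$ at $0$. We have proved:

**Theorem 4.** *For every $n\ge4$, every signature and every non-Dini modulus $m$, there is a Weyl-flat $W^{1,2}$ metric with modulus of continuity $Cm$ whose "c" system has no solution in $\mathcal B$ near some point. In particular, no conformal $\mathcal B$-chart exists there.*

In this example $f$ is still a conformal homeomorphism. In signature $(2,2)$ even that can be lost.

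### 6.2. Null strings in signature (2,2)

Use coordinates $(X,Y)\in\mathbb R^2\times\mathbb R^2$ and the flat metric $\eta=2\,dX\cdot dY$. Let $\perp$ denote rotation by $\pi/2$, and let $\theta_c$ be the polar angle about $c\in\mathbb R^2$. Put
$$
Z_c=\theta_c\,(X-c)^\perp,\qquad\Theta_c=2\,dX\cdot dZ_c=2|X-c|^2d\theta_c^2 .
$$
The tensor $\Theta_c$ is single-valued, and its components are homogeneous of degree zero about $c$. The metric
$$\eta+a\Theta_c=2\,dX\cdot d(Y+aZ_c)$$
is flat off the plane $X=c$. Around that plane its flat coordinates have the monodromy
$$(X,Y)\mapsto\big(X,\;Y+2\pi a(X-c)^\perp\big).\tag{9}$$

The map $(X,Y)\mapsto(sX,Y)$ is conformal for $\eta$, and it rescales the strength $a$ of this string. It combines a dilation with a boost, as in Penrose's plane wave limit. We use it to weaken the string gradually. We also split the string whenever it becomes too strong for the modulus $m$.

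**The splitting.** Let $\rho=1/256$. Let $c_1,\dots,c_{256}$ be the square grid of mesh $1/64$ centred at $0$. The open discs $D(c_i,2\rho)$ are disjoint and lie in $D(0,1/4)$.

Choose cut-offs $\psi_i\in C_c^\infty(D(c_i,2\rho))$ equal to $1$ near $\overline D(c_i,\rho)$. Choose a smooth $\psi_0$ equal to $0$ on $D(0,1/4)$ and to $1$ outside $D(0,1/2)$. Set
$$
V=\rho\,\psi_0\sum_i(\theta_0-\theta_{c_i})(X-c_i)^\perp-\rho\sum_i\psi_i\sum_{l\ne i}Z_{c_l},
$$
$$
H^{(256)}=\rho\sum_i\Theta_{c_i}+2\,dX\cdot dV .
$$
Each term of $V$ has a single-valued branch on the support of its cut-off, and we fix one.

Away from the $c_i$, the tensor $H^{(256)}$ is locally of the form $2\,dX\cdot dZ$. It equals $\rho\,\Theta_{c_i}$ near $\overline D(c_i,\rho)$. Since $\sum c_i=0$, it equals $\Theta_0$ for $|X|\ge1/2$. When there is no splitting we use $H^{(1)}=\Theta_0$, with the single centre $0$.

**The parameters.** Let $r_j=\rho^j$, and fix a small $a_0\in(0,m(1)]$. Define inductively
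$$
b_j=\begin{cases}1&\text{if }(1-a_j)a_j\le m(r_{j+1}),\\256&\text{otherwise,}\end{cases}\qquad a_{j+1}=\frac{(1-a_j)a_j}{b_j}.
$$
Concavity gives $m(r_{j+1})\ge\rho\,m(r_j)$, so $a_j\le m(r_j)$ for all $j$. Put $N_j=\prod_{i<j}b_i$ and $t_j=\prod_{i<j}(1-a_i)$. Then $N_ja_j=a_0t_j$, whence
$$\sum_jN_ja_j^2=a_0\sum_j(t_j-t_{j+1})\le a_0.\tag{10}$$

We claim that $t_j\to0$. Suppose instead that $t_j\ge t_\infty>0$, so that $\sum a_j<\infty$. If there is no splitting before step $j$, then $a_j\ge t_\infty a_0$. Otherwise, let $i<j$ be the last splitting. Then
$$a_j\ge t_\infty a_{i+1}>t_\infty\rho\,m(r_{i+1})\ge t_\infty\rho\,m(r_j).$$
In both cases $a_j$ is at least a fixed multiple of $m(r_j)$. But $\sum m(r_j)=\infty$, a contradiction.

**The metric.** The disc of level $0$ is $D(0,1)$. A disc $D(c,r_j)$ of level $j$ has $b_j$ children of radius $r_{j+1}$, centred at the points $c+r_jc_i$, or at $c$ if $b_j=1$. Let $\mathcal K$ be the set of points lying in discs of all levels, and put $\Sigma=\mathcal K\times\mathbb R^2$. The set $\mathcal K$ is compact, and it is null because $N_jr_j^2\le\rho^j$.

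Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $[0,3/4]$ and to $0$ on $[7/8,\infty)$. On a disc of level $j$ with its children removed, put $\xi=(X-c)/r_j$ and $s=1-a_j\psi(|\xi|)$. There we define
$$
g=\eta+2\,\frac{ds}s\,\big((X-c)\cdot dY\big)+a_js\,H^{(b_j)}_{kl}(\xi)\,dX^kdX^l .
$$
On $\Sigma$ we set $g=\eta$.

Near the outer circle of this piece, $g=\eta+a_j\Theta_c$. Near the boundary of a child with centre $c'$, $g=\eta+a_{j+1}\Theta_{c'}$. So the pieces fit together smoothly.

On a piece of level $j$ we have $|g-\eta|\le Ca_j$ and $|\nabla g|\le Ca_j/r_j$, and $d$ is comparable to $r_j$. Thus $g$ is nondegenerate if $a_0$ is small, and (8) holds. By (10), $\nabla g$ is square integrable on bounded subsets of the complement of $\Sigma$.

**The Weyl tensor.** In the variable $x=s\,(X-c)$,
$$s\,g=2\,dx\cdot dY+a_js^2H^{(b_j)}_{kl}(\xi)\,dX^kdX^l .$$
For $|\xi|>1/2$, the last term is $2a_j|x|^2d\theta_c^2$. For $|\xi|<3/4$, the function $s$ is constant. In both regions the last term is locally of the form $2\,dx\cdot dZ$. So $s\,g$ is flat, and $W(g)=0$ off $\Sigma$.

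Let $t$ be the function equal to $t_js$ on the pieces of level $j$. It is smooth and positive off $\Sigma$, and tends to $0$ at $\Sigma$. Also $|\nabla\log t|\le Ca_j/r_j$ on those pieces, so $\nabla\log t$ is square integrable in $X$ by (10). Hence the functions
$$\zeta_l=\min\{1,\max\{0,\,l+\log t\}\}$$
satisfy the hypotheses of Lemma 2(b). The tensors $\zeta_l(g-\eta)$ are bounded in $W^{1,2}_{\rm loc}$ and converge to $g-\eta$, so $g$ is a $\mathcal B$-metric. Lemma 2(b) now gives $W(g)=0$ everywhere.

**The monodromy.** Every neighbourhood $U$ of a point of $\Sigma$ contains a circle $\partial D(c,r_j)\times\{Y_0\}$, near which $g=\eta+a_j\Theta_c$.

Suppose $F$ were a conformal $\mathcal B$-map from $(U\setminus\Sigma,g)$ to flat space. By Lemma 3(b) and Liouville's theorem, near a point of the circle we have $F=\Phi(X,Y+a_jZ_c)$ for a Möbius transformation $\Phi$. Continuing once around the circle shows that $\Phi$ is invariant under the map (9) with $a=a_j$. This is impossible, because $\Phi$ is birational and $a_j\ne0$. We have proved:

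**Theorem 5.** *For every non-Dini modulus $m$ there is a $W^{1,2}_{\rm loc}$ metric $g$ of signature $(2,2)$, with modulus of continuity $Cm$, having the following properties.*

1. *It is smooth off a nonempty closed null set $\Sigma$.*
2. *Its distributional Weyl tensor vanishes everywhere.*
3. *For no neighbourhood $U$ of a point of $\Sigma$ does $U\setminus\Sigma$ admit a conformal $\mathcal B$-map to flat space.*

**Remark 3.** The third property places no condition on the behaviour of the map near $\Sigma$. So the obstruction remains even if charts and conformal factors are allowed to be arbitrarily singular there.

## 7. Conclusion

The exactness found in [18] for smooth backgrounds holds, in tensor form, for $W^{1,2}$ metrics of Dini mean oscillation in every signature. For a concave modulus $m$, the Weyl–Schouten theorem with $C^1\cap W^{2,2}$ charts holds for all $W^{1,2}$ metrics of modulus $m$ if and only if $m$ is Dini. In signature $(2,2)$ the threshold stays the same when the charts may be singular on the singular set of the metric.

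Theorem 5 uses totally null planes of codimension two, which for $n\ge4$ exist only in signature $(2,2)$. We do not decide whether a merely continuous Weyl-flat $W^{1,2}$ metric of another signature, in particular a Lorentzian one, always has a conformal chart that is at least a homeomorphism.
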